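\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\cV}{\mathcal V}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\bV}{\overline{\mathcal V}}
\newcommand{\tV}{\widetilde{\mathcal V}}
\newcommand{\TT}{\mathbb T}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The lifespan of the primitive equations with well-prepared data]
{On the lifespan of the $3D$ primitive equations with vertical viscosity and well-prepared data: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

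\begin{abstract}
Lin, Liu and Titi proved that horizontally analytic, well-prepared solutions of the three-dimensional primitive equations with only vertical viscosity exist for a time of order $\log\log\log\log|\Omega_0|$ when the rate of rotation satisfies $|\Omega|\ge|\Omega_0|$. We give a short proof of this theorem which makes no use of the rotation. A well-prepared baroclinic mode is small in the analytic norm of half the initial radius, so the solution is a small perturbation of a $2D$ Euler flow. One energy estimate, based on the Leibniz rule, controls this perturbation. The argument applies to every $\Omega\in\mathbb R$, needs weaker hypotheses, and gives a lifespan of order $\log\log|\Omega_0|$.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the $3D$ primitive equations (PEs) with viscosity acting in the vertical direction alone,
\begin{equation}\label{PE}
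\begin{gathered}
\partial_t\cV+\cV\cdot\nabla\cV+w\partial_z\cV-\nu\partial_{zz}\cV+\Omega\cV^\perp+\nabla p=0,\\
\partial_zp=0,\qquad \nabla\cdot\cV+\partial_zw=0,
\end{gathered}
\end{equation}
posed for $(x,z)\in\cD:=\TT^2\times(0,1)$, $\TT^2=\mathbb R^2/\mathbb Z^2$, together with
\begin{equation}\label{IBC}
\cV|_{t=0}=\cV_0,\qquad (\partial_z\cV,w)|_{z=0,1}=0.
\end{equation}
The unknowns are the horizontal velocity $\cV=(\cV_1,\cV_2)$, the vertical velocity $w$ and the pressure $p$. We write $\nabla=(\partial_1,\partial_2)$ and $\cV^\perp=(-\cV_2,\cV_1)$. The viscosity is $\nu>0$ and the rate of rotation is $\Omega\in\mathbb R$. The vertical average $\bV$ of $\cV$ is called the barotropic mode, and $\tV=\cV-\bV$ the baroclinic mode.

With viscosity in all directions, strong solutions of the PEs are global \cite{CT07}. Without horizontal viscosity the problem is ill-posed in Sobolev spaces \cite{Re09}, and inviscid solutions may blow up, with or without rotation \cite{CINT15,ILT21}. Positive results are available for analytic data \cite{KTVZ11,PZZ20} and for convex Gevrey data \cite{GMV20}. For the inviscid PEs, Ghoul, Ibrahim, Lin and Titi \cite{GILT22} obtained long lifespans in two regimes. In the first, $\Omega$ is arbitrary and $\tV_0$ is small in an analytic norm. In the second, $|\Omega|$ is large and $\tV_0$ is bounded in an analytic norm but small only in a Sobolev norm; such data are called well-prepared.

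Lin, Liu and Titi \cite{LLT22} treated the second regime for \eqref{PE}, with data analytic only in $x$. In the norms \eqref{norm} below, their main theorem \cite[Theorem~5.1]{LLT22} assumes that $r>2$, $\tau_0>0$, $\delta\in(0,\frac12)$, $|\Omega|\ge|\Omega_0|>1$, and
\begin{equation}\label{LLT-data}
\|\bV_0\|_{r+3,0,\tau_0}^2+\|\tV_0\|_{r+2,0,\tau_0}^2+\|\tV_0\|_{r+1,1,\tau_0}^2\le M,
\qquad
\|\tV_0\|_{\frac32+\delta,0,0}\le\frac{M}{|\Omega_0|^{1/2}}.
\end{equation}
It asserts that the local solution continues in $L^\infty(0,\mathcal T;\cS\cap\cS_{r,0,\tau(t)})$, with $\tau(t)>0$, up to the time
\begin{equation}\label{LLT-time}
\mathcal T=\frac1{K_1}\log\Big[e^{-K_1}\log\log\big(K_2\log(K_2|\Omega_0|)\big)\Big],
\end{equation}
provided $|\Omega_0|$ is so large that $\mathcal T>0$. The constants $K_1,K_2>0$ depend on $\tau_0,M,r$, and $K_2$ also on $\nu$.

Our starting point is that the second regime reduces to the first once half of the radius of analyticity is given up. With $A=\sqrt{-\partial_1^2-\partial_2^2}$, the Cauchy--Schwarz inequality gives
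\begin{equation}\label{interp}
\|e^{\tau_0A/2}\,\tV_0\|_{L^2}^2\le\|\tV_0\|_{L^2}\,\|e^{\tau_0A}\,\tV_0\|_{L^2}.
\end{equation}
Losing this half is harmless, since the radius is allowed to decay rapidly in time anyway. We obtain the following results.

\begin{enumerate}[label=R\arabic*]
\item Long-time existence for any rate of rotation (Theorem~\ref{thm-main}): If $\cV_0$ is bounded in a horizontally analytic norm and $\|\tV_0\|_{L^2}\le\eps\ll1$, then for every $\Omega\in\mathbb R$ there is a unique solution for a time of order $\log\log(1/\eps)$. Its radius of analyticity is at least $\tau_0\exp(-5e^{\kappa t})$, where $\kappa$ depends only on the analytic bound.
\item Long-time existence for well-prepared data (Corollary~\ref{cor-LLT}): Under \eqref{LLT-data} the lifespan is at least of order $\log\log|\Omega_0|$. This contains \cite[Theorem~5.1]{LLT22}.
\end{enumerate}

The proof differs from that of \cite{LLT22} in two respects.
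\begin{itemize}
\item There, the solution is decomposed along the eigenspaces of the Coriolis operator and compared with a limit resonant system, and the oscillating terms are integrated by parts in time. Here none of these steps is needed. The Coriolis term is skew-symmetric and drops out.
\item The trilinear Fourier estimates of \cite{LLT22} are replaced by the Leibniz rule.
\end{itemize}
No result of \cite{GILT22,LLT22} is used. Apart from standard functional analysis, we rely only on the global existence of smooth $2D$ Euler flows.

Several ideas are borrowed. The comparison with the $2D$ Euler flow for a small analytic baroclinic mode is from \cite[Section~4]{GILT22}, which is the closest earlier argument. Our norms come from Cauchy's method of majorants, in the form of the generator functions of Grenier and Nguyen \cite{GN21}; related norms were used for the hydrostatic Euler equations in \cite{KTVZ11}. Letting the radius decrease at a rate given by the dissipation goes back to Chemin \cite{Ch04}, and is also done in \cite{PZZ20,LLT22}. Proposition~\ref{prop-Euler} is a version of the theorem of Bardos, Benachour and Zerner \cite{BBZ76} (see also \cite{LO97,KV09}), and we include a proof of the form that we need.

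Section~\ref{sec-prelim} fixes the notation, and section~\ref{sec-unique} defines weak solutions and proves their uniqueness. Section~\ref{sec-Euler} deals with the $2D$ Euler equations. R1 and R2 are proved in section~\ref{sec-long}. Three elementary estimates are collected in the appendix.

\section{Preliminaries}\label{sec-prelim}

The letter $C$ denotes an absolute constant, unless subscripts indicate a dependence on parameters.

\subsection{Functional settings}
Let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ be the norm and the inner product of $L^2(\cD)$. We expand $f=\sum_{k\in2\pi\mathbb Z^2}\hat f_k(z)e^{ik\cdot x}$, so that $A$ has symbol $|k|$. As in \cite{LLT22}, for $r,\tau\ge0$ and $j\in\{0,1\}$, the space $\cS_{r,j,\tau}$ is defined by the norm
\begin{equation}\label{norm}
\|f\|_{r,j,\tau}:=\sum_{i\le j}\big(\|A^re^{\tau A}\partial_z^if\|^2+\|\partial_z^if\|^2\big)^{1/2}.
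\end{equation}

Multi-indices $\alpha\in\mathbb N_0^2$ always refer to horizontal derivatives. For a norm $\|\cdot\|_X$, define the formal power series
\[
G_X[f](s):=\sum_\alpha\frac{s^{|\alpha|}}{\alpha!}\|\partial^\alpha f\|_X,
\]
and write $G_2$ and $G_\infty$ when $X=L^2$ and $X=L^\infty$. A prime means $\partial_s$, and $P\preceq P_1$ means that each coefficient of $P$ is at most the corresponding coefficient of $P_1$. The perturbation will be measured by
\[
\cN_s(f):=\sum_\alpha(1+|\alpha|)^2\frac{s^{|\alpha|}}{\alpha!}\|\partial^\alpha f\|,
\qquad \cN_s'(f):=\partial_s\cN_s(f).
\]
Shifting the index of summation shows that
\begin{equation}\label{shift}
G_X[\partial_1f]+G_X[\partial_2f]=G_X[f]',\qquad
\cN_s(\partial_1f)+\cN_s(\partial_2f)\le\cN_s'(f).
\end{equation}

\begin{lemma}\label{lem-norms}
For $s>0$ one has $\|e^{sA}f\|\le G_2[f](s)\le\cN_s(f)\le2\|e^{16sA}f\|$.
\end{lemma}

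\begin{proof}
The first inequality follows from $e^{s|k|}\le e^{s(|k_1|+|k_2|)}=\sum_\alpha s^{|\alpha|}|k^\alpha|/\alpha!$ and the triangle inequality. The second is obvious. For $|\alpha|=n$ we have $|k^\alpha|\le n!\,(16s)^{-n}e^{16s|k|}$. Since $(1+n)^2\le4^n$ and $\sum_{|\alpha|=n}n!/\alpha!=2^n$, we get $\cN_s(f)\le\sum_n2^{-n}\|e^{16sA}f\|$.
\end{proof}

\subsection{Reformulation of the problem}
Put $\overline f:=\int_0^1f\,dz$ and
\[
H:=\{f\in L^2(\cD;\mathbb R^2):\nabla\cdot\overline f=0\},\qquad
V:=H\cap H^1(\cD),\qquad
\cS:=\Big\{f\in H:\int_\cD f=0\Big\}.
\]
The orthogonal complement of $H$ in $L^2$ consists of the gradients $\nabla p$ with $p=p(x)$. Let
\[
w(f):=-\int_0^z\nabla\cdot f(x,\zeta)\,d\zeta,\qquad B(f,g):=f\cdot\nabla g+w(f)\,\partial_zg.
\]
Then \eqref{PE}--\eqref{IBC} takes the form
\begin{equation}\label{weak}
\frac d{dt}\langle\cV,\varphi\rangle+\langle B(\cV,\cV)+\Omega\cV^\perp,\varphi\rangle+\nu\langle\partial_z\cV,\partial_z\varphi\rangle=0
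\qquad\text{for all }\varphi\in V.
\end{equation}
For $f\in H$, the field $(f,w(f))$ is divergence free and tangent to $\partial\cD$, so $\langle B(f,g),g\rangle=0$ and $\int_\cD B(f,g)=0$. In particular, taking $\varphi$ constant in \eqref{weak} shows that $\cV$ stays in $\cS$ if $\cV_0\in\cS$.

\section{Weak solutions and uniqueness}\label{sec-unique}

\begin{definition}\label{def-weak}
A weak solution of \eqref{PE}--\eqref{IBC} on $[0,T]$ is a field
\[
\cV\in L^\infty(0,T;H\cap\cS_{0,0,\sigma})\cap L^2(0,T;\cS_{0,1,\sigma}),\qquad\text{for some }\sigma>0,
\]
which satisfies \eqref{weak} in the sense of distributions in time, and $\cV(0)=\cV_0$.
\end{definition}

This class contains the local solutions of \cite[Section~3]{LLT22}. By the Sobolev embeddings in $x$ and in $z$,
\begin{equation}\label{embed}
\begin{gathered}
\|f\|_{L^\infty}+\|\nabla f\|_{L^\infty}+\|\partial_zf\|_{L^2_zL^\infty_x}\le C_\sigma\|f\|_{0,1,\sigma},\\
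\|\nabla f\|+\|w(f)\|_{L^\infty}\le C_\sigma\|f\|_{0,0,\sigma}.
\end{gathered}
\end{equation}
Hence a weak solution has $B(\cV,\cV)\in L^2(0,T;L^2)$, $\cV\in L^2(0,T;V)$ and $\partial_t\cV\in L^2(0,T;V')$. It therefore belongs to $C([0,T];H)$, and the energy identity is valid for differences of solutions \cite[Chapter~III, Lemma~1.2]{Te77}.

\begin{proposition}\label{prop-unique}
Two weak solutions on $[0,T]$ with the same initial data coincide.
\end{proposition}

\begin{proof}
Call them $\cV$ and $\cV^*$, take a common $\sigma$, and put $d=\cV-\cV^*$. Since $\langle B(\cV^*,d),d\rangle=0$ and $\|w(d)\|_{L^\infty_zL^2_x}\le\|Ad\|$, \eqref{embed} gives
\[
\frac12\frac d{dt}\|d\|^2\le|\langle B(d,\cV),d\rangle|\le g(t)\big(\|d\|+\|Ad\|\big)\|d\|,
\]
where $g:=C_\sigma\|\cV\|_{0,1,\sigma}\in L^1(0,T)$. Splitting the frequencies at $|k|=n\ge1$, we have $\|Ad\|\le n\|d\|+C_de^{-\sigma n/2}$, with $C_d$ independent of $n$ and $t$. If $d(t_0)=0$, the Gr\"onwall inequality yields
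\[
\|d(t)\|^2\le C_d^2\exp\Big(6n\int_{t_0}^tg-\sigma n\Big).
\]
Letting $n\to\infty$, we find $d(t)=0$ as long as $6\int_{t_0}^tg<\sigma$. Finitely many such intervals cover $[0,T]$.
\end{proof}

\section{The limit system}\label{sec-Euler}

When the baroclinic mode vanishes, \eqref{PE} reduces to the $2D$ Euler equations
\begin{equation}\label{Euler}
\partial_tU+U\cdot\nabla U+\nabla p=0,\qquad\nabla\cdot U=0,\qquad U|_{t=0}=\bV_0.
\end{equation}
We use the classical fact that, for smooth divergence-free data on $\TT^2$, \eqref{Euler} has a solution $U\in C^\infty([0,\infty)\times\TT^2)$; see \cite{MB02}. For $\cV_0\in\cS$ this solution has zero mean, so $U=\nabla^\perp\psi$ and $U^\perp=-\nabla\psi$ for a periodic $\psi$. Consequently $U$ satisfies \eqref{weak} for all $\Omega$ and $\nu$.

\begin{proposition}\label{prop-Euler}
There is an absolute constant $C_*$ with the following property. Let $\cV_0\in\cS$ and $\|A^4e^{\tau_0A}\bV_0\|\le M_0$, and put
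\begin{equation}\label{theta}
\kappa:=1+C_*M_0,\qquad L(t):=\kappa e^{\kappa t},\qquad\theta(t):=\exp(1-e^{\kappa t}),\qquad\rho(t):=\frac{\tau_0}2\theta(t).
\end{equation}
Then $Q(t,s):=G_\infty[U(t)]'(s)$ satisfies $Q(t,\rho(t))\le L(t)$ for all $t\ge0$.
\end{proposition}

We record that $\theta(0)=1$, $\dot\theta=-L\theta$, $\log(e/\theta)=e^{\kappa t}$ and $\theta\le e^{-t}$.

\begin{proof}
Let $\omega=\nabla^\perp\cdot U$, $W=G_\infty[\omega]$ and $Z=W'$. Let $R=G_\infty[U]-\|U\|_{L^\infty}$, so that $R'=Q$ and $R\preceq sQ$. The vorticity equation gives $(\partial_t+U\cdot\nabla)\partial^\alpha\omega=-[\partial^\alpha,U\cdot\nabla]\omega$. By the maximum principle and \eqref{comm-infty}, $\partial_tW\preceq RW'$ for almost every $t$. Differentiating this relation in $s$ gives $\partial_tZ\preceq RZ'+QZ$. Thus
\[
\partial_tW\preceq Q\,sW',\qquad\partial_tZ\preceq Q\,(sZ'+Z).
\]
Lemma~\ref{lem-log}, applied to each $\partial^\alpha U$ with $\theta=\theta(t)$, gives
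\[
Q\preceq c_0e^{\kappa t}(W+\theta Z).
\]
These three relations remain true when $W,Z,Q$ are replaced by their partial sums $W_n,Z_n,Q_n$ of degree $n$, so no question of convergence arises. Evaluate at $s=\rho(t)$ and put $\Phi(t):=W_n+\theta Z_n$. As $\dot\rho=-L\rho$ and $\dot\theta=-L\theta$, we obtain
\[
\dot\Phi\le(Q_n-L)\big(\rho W_n'+\theta\rho Z_n'+\theta Z_n\big),\qquad
Q_n-L\le e^{\kappa t}(c_0\Phi-\kappa).
\]
At $t=0$, the Fourier expansion and $|k_1|+|k_2|\le2|k|$ show that
\[
\Phi(0)\le C\sum_{k\ne0}|k|^2e^{\tau_0|k|}|\hat U_k(0)|\le C\|A^4e^{\tau_0A}\bV_0\|\le CM_0.
\]
Choose $C_*$ so that $c_0\Phi(0)\le C_*M_0<\kappa$. Since $\Phi$ does not increase while $c_0\Phi\le\kappa$, we have $c_0\Phi<\kappa$, and hence $Q_n\le L$, at all times. Now let $n\to\infty$.
\end{proof}

\section{Long-time existence}\label{sec-long}

\begin{theorem}\label{thm-main}
Let $\nu,\tau_0,M_0>0$, and let $\kappa$ and $\theta$ be as in \eqref{theta}. There is $c_{\tau_0}>0$, depending only on $\tau_0$, such that the following holds with $\eps_0:=c_{\tau_0}\min\{1,\nu\}/M_0$. Let $\Omega\in\mathbb R$ and $0<\eps<\eps_0$, and suppose that $\cV_0\in\cS$ satisfies
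\begin{equation}\label{data}
\|A^4e^{\tau_0A}\bV_0\|\le M_0,\qquad\|e^{\tau_0A}\tV_0\|\le M_0,\qquad\|\tV_0\|\le\eps.
\end{equation}
Put
\begin{equation}\label{T-tau}
T:=\frac1\kappa\log\Big(1+\frac1{44}\log\frac{\eps_0}\eps\Big),\qquad
\tau(t):=\tau_0\exp(-5e^{\kappa t}).
\end{equation}
Then \eqref{PE}--\eqref{IBC} has a unique weak solution on $[0,T]$, and
\begin{equation}\label{regularity}
\cV\in L^\infty(0,T;\cS\cap\cS_{r,0,\tau(t)})\cap L^2(0,T;\cS_{r,1,\tau(t)})\qquad\text{for every }r\ge0.
\end{equation}
Moreover, $\|e^{2\tau(t)A}(\cV-U)(t)\|\le2\sqrt{M_0\eps}\,/\theta(t)$ for almost every $t\in[0,T]$, where $U$ solves \eqref{Euler}.
\end{theorem}

\begin{corollary}\label{cor-LLT}
Let $r>2$, $\delta\in(0,\frac12)$, $\tau_0,M>0$ and $|\Omega|\ge|\Omega_0|>1$, and let $\cV_0\in\cS$ satisfy \eqref{LLT-data}. Take $M_0=\sqrt M$ in \eqref{theta}. There are positive constants $K_1=K_1(M)$ and $K_2=K_2(\tau_0,M,\nu)$ such that, if $K_2|\Omega_0|>1$, a unique weak solution exists up to the time
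\[
T_1:=\frac1\kappa\log\Big(1+\frac1{88}\log(K_2|\Omega_0|)\Big)
\]
and satisfies \eqref{regularity} on $[0,T_1]$. If the time $\mathcal T$ in \eqref{LLT-time} is defined and positive, then $K_2|\Omega_0|>1$ and $\mathcal T\le T_1$.
\end{corollary}

\begin{remark}
By Proposition~\ref{prop-unique}, this solution continues the local solution of \cite{LLT22}, so Corollary~\ref{cor-LLT} includes \cite[Theorem~5.1]{LLT22}. The lower bound for the radius obtained there decays like the reciprocal of a fourfold exponential of $t$, whereas \eqref{T-tau} involves a twofold one. On the interval of local existence one may of course use the larger of $\tau(t)$ and the radius of the local solution, which starts from $\tau_0$.
\end{remark}

\begin{remark}
A lifespan of order $\log\log|\Omega_0|$ appears in part (1) of \cite[Theorem~5.2]{LLT22}, under the additional hypothesis that the Euler flow stays bounded in an analytic norm. Corollary~\ref{cor-LLT} removes that hypothesis. In parts (2) and (3) of that theorem the baroclinic mode need not tend to zero as $|\Omega_0|\to\infty$, and we make no claim about them.
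\end{remark}

\subsection{The perturbation system}
We look for $\cV=U+\phi$. Because $w(U)=0$, $\partial_zU=0$ and $U$ satisfies \eqref{weak}, the equation for $\phi$ is
\[
\partial_t\phi+U\cdot\nabla\phi+\phi\cdot\nabla U+B(\phi,\phi)+\Omega\phi^\perp+\nabla q=\nu\partial_{zz}\phi,\qquad\phi(0)=\tV_0,
\]
with $\phi\in H$ and $q=q(x,t)$. Let $H_m$ consist of the elements of $H$ that are combinations of the modes $e^{ik\cdot x}\cos(\pi jz)$ with $|k|\le m$ and $0\le j\le m$. The orthogonal projection $P_m$ onto $H_m$ commutes with $\partial^\alpha$, and $\bigcup_mH_m$ is dense in $V$. The Galerkin system
\begin{equation}\label{Galerkin}
\partial_t\phi+P_m\big(U\cdot\nabla\phi+\phi\cdot\nabla U+B(\phi,\phi)+\Omega\phi^\perp\big)=\nu\partial_{zz}\phi,\qquad\phi(0)=P_m\tV_0,
\end{equation}
has a global solution $\phi=\phi^m$ in $H_m$, since $\frac d{dt}\|\phi\|^2\le2\|\nabla U\|_{L^\infty}\|\phi\|^2$. Put $\lambda_0:=\tau_0/32$. By Lemma~\ref{lem-norms}, \eqref{interp} and \eqref{data},
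\begin{equation}\label{initial}
\cN_{\lambda_0}(\phi(0))\le2\|e^{\tau_0A/2}\,\tV_0\|\le2\sqrt{M_0\eps}.
\end{equation}

\subsection{Proof of Theorem \ref{thm-main}}

\subsubsection{The energy estimate}
Let $a_\alpha=\|\partial^\alpha\phi\|$ and $b_\alpha=\|\partial^\alpha\partial_z\phi\|$. Apply $\partial^\alpha$ to \eqref{Galerkin} and take the inner product with $\partial^\alpha\phi\in H_m$. The terms $U\cdot\nabla\partial^\alpha\phi$ and $\Omega\partial^\alpha\phi^\perp$ contribute nothing. After division by $a_\alpha$ we find, for almost every $t$,
\begin{equation}\label{each}
\dot a_\alpha+\nu\frac{b_\alpha^2}{a_\alpha}\le\|[\partial^\alpha,U\cdot\nabla]\phi\|+\|\partial^\alpha(\phi\cdot\nabla U)\|+\|\partial^\alpha B(\phi,\phi)\|.
\end{equation}
Here the quotient is read as $0$ where $a_\alpha=0$; on that set $b_\alpha=0$, and $\dot a_\alpha=0$ almost everywhere.

We use the radius $\sigma(t)=\lambda(t)\theta(t)^4$, where $\lambda(t)\in[\lambda_0/2,\lambda_0]$ is chosen below. Then $4\sigma\le\rho$, so $Q(t,4\sigma)\le L$ by Proposition~\ref{prop-Euler}. Put
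\[
c_\alpha:=(1+|\alpha|)^2\frac{\sigma^{|\alpha|}}{\alpha!},\qquad
E:=\cN_\sigma(\phi)=\sum_\alpha c_\alpha a_\alpha,\qquad
F:=\cN_\sigma(\partial_z\phi)=\sum_\alpha c_\alpha b_\alpha.
\]
As $\phi$ is a trigonometric polynomial, these series converge and may be differentiated term by term. The Cauchy--Schwarz inequality gives $F^2\le E\sum_\alpha c_\alpha b_\alpha^2/a_\alpha$. Multiply \eqref{each} by $Ec_\alpha$, sum over $\alpha$, and apply Lemmas~\ref{lem-transport} and~\ref{lem-B}. The result is
\begin{equation}\label{energy}
\frac12\frac d{dt}E^2+\nu F^2\le LE^2+\Big(\dot\sigma+4L\sigma+C_{\tau_0}\sigma^{-4}(E+F)\Big)E\,\cN_\sigma'(\phi).
\end{equation}

\subsubsection{Choice of the radius}
We have $\dot\sigma+4L\sigma=\dot\lambda\theta^4$, and $C_{\tau_0}\sigma^{-4}\le C_1\theta^{-16}$ with $C_1:=C_{\tau_0}(2/\lambda_0)^4$. Define $\lambda$ by
\[
\dot\lambda=-C_1\theta^{-20}(E+F),\qquad\lambda(0)=\lambda_0.
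\]
The right-hand side is continuous in $t$ and smooth in $\lambda$. Hence $\lambda$ exists and is nonincreasing on a maximal interval $[0,T_m]\subset[0,T]$ on which $\lambda\ge\lambda_0/2$. On this interval the bracket in \eqref{energy} is nonpositive. Multiplying \eqref{energy} by $\theta^2$, and using $\dot\theta=-L\theta$ and \eqref{initial}, we obtain
\begin{equation}\label{bound}
\theta(t)^2E(t)^2+2\nu\int_0^t\theta^2F^2\,dt'\le4M_0\eps.
\end{equation}
Since $\theta$ decreases and $\max\{t,\sqrt t\}\le e^t\le1/\theta(t)$, it follows that
\[
\lambda_0-\lambda(t)\le\frac{2C_1\sqrt{M_0\eps}}{\theta(t)^{21}}\Big(t+\sqrt{\frac t{2\nu}}\Big)
\le\frac{4C_1}{\theta(T)^{22}}\sqrt{\frac{M_0\eps}{\min\{1,\nu\}}}.
\]
By \eqref{T-tau}, $\theta(T)^{44}=\eps/\eps_0$. The right-hand side therefore equals $4C_1\sqrt{c_{\tau_0}}$, which is $\lambda_0/4$ if we choose $c_{\tau_0}:=(\lambda_0/(16C_1))^2$. Thus $\lambda\ge3\lambda_0/4$ on $[0,T_m]$, and so $T_m=T$.

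\subsubsection{Passage to the limit}
On $[0,T]$ we now have $\sigma\ge\tau_0\theta^4/64\ge2\tau$; the last inequality holds because $e^5>128$ and $e^{\kappa t}\ge1$. By \eqref{bound} and Lemma~\ref{lem-norms}, for every $m$ and every $t\in[0,T]$,
\begin{equation}\label{uniform}
\theta^2\|e^{2\tau A}\phi^m\|^2+2\nu\int_0^t\theta^2\|e^{2\tau A}\partial_z\phi^m\|^2\,dt'\le4M_0\eps.
\end{equation}
In particular $\phi^m$ is bounded in $L^2(0,T;V)$. By \eqref{embed} and \eqref{Galerkin}, $\partial_t\phi^m$ is bounded in $L^2(0,T;V')$. By the Aubin--Lions lemma \cite[Chapter~III, Theorem~2.1]{Te77}, a subsequence converges to some $\phi$, strongly in $L^2(0,T;H)$ and weakly in $L^2(0,T;V)\cap H^1(0,T;V')$. As $A^2\phi^m$ is bounded in $L^\infty(0,T;L^2)$, the sequences $\nabla\phi^m$ and $w(\phi^m)$ also converge strongly in $L^2(0,T;L^2)$. We may therefore pass to the limit in \eqref{Galerkin} against test functions in $\bigcup_mH_m$. Hence $\cV=U+\phi$ satisfies \eqref{weak} with $\cV(0)=\cV_0$, and $\phi$ inherits \eqref{uniform} for almost every $t$.

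Finally, Lemma~\ref{lem-norms} and Proposition~\ref{prop-Euler} give
\[
\|e^{2\tau A}U\|\le G_\infty[U](\rho)\le\|U\|_{L^\infty}+\rho L,
\]
which is bounded on $[0,T]$. Since $\|A^re^{\tau A}f\|\le C_r\tau^{-r}\|e^{2\tau A}f\|$ and $\tau\ge\tau(T)>0$, we obtain \eqref{regularity}. Uniqueness is Proposition~\ref{prop-unique}. \qed

\subsection{Proof of Corollary \ref{cor-LLT}}
Nonzero frequencies satisfy $|k|\ge2\pi$, so \eqref{LLT-data} implies \eqref{data} with $M_0=\sqrt M$ and $\eps=M|\Omega_0|^{-1/2}$. Put
\[
K_1:=\max\{\kappa,\log88\},\qquad K_2:=\min\{1,(\eps_0/M)^2\},\qquad\ell:=\log(K_2|\Omega_0|).
\]
Then $\ell\le2\log(\eps_0/\eps)$. If $\ell>0$, it follows that $\eps<\eps_0$ and $T_1\le T$, and Theorem~\ref{thm-main} applies. If $\mathcal T$ is defined and positive, then $\ell>0$ and $1<e^{-K_1}\log\log(K_2\ell)\le\ell/88$. Hence $\mathcal T\le\kappa^{-1}\log(\ell/88)\le T_1$. \qed

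\appendix

\section{Elementary estimates}

\begin{lemma}\label{lem-transport}
Let $U=U(x)$ be a smooth vector field, $R=G_\infty[U]-\|U\|_{L^\infty}$ and $Q=R'$. Then
\begin{equation}\label{comm-infty}
\sum_\alpha\frac{s^{|\alpha|}}{\alpha!}\|[\partial^\alpha,U\cdot\nabla]f\|_{L^\infty}\preceq R\,G_\infty[f]',
\end{equation}
and, for $s>0$,
\begin{gather*}
\sum_\alpha(1+|\alpha|)^2\frac{s^{|\alpha|}}{\alpha!}\|[\partial^\alpha,U\cdot\nabla]f\|\le4s\,Q(4s)\,\cN_s'(f),\\
\cN_s(f\cdot\nabla U)\le Q(4s)\,\cN_s(f).
\end{gather*}
\end{lemma}

\begin{proof}
By the Leibniz rule, for $p=2$ and $p=\infty$,
\[
\frac1{\alpha!}\|[\partial^\alpha,U\cdot\nabla]f\|_{L^p}\le
\sum_{\substack{\beta+\gamma=\alpha\\ \beta\ne0}}\frac{\|\partial^\beta U\|_{L^\infty}}{\beta!}\,
\frac{\|\partial^\gamma\partial_1f\|_{L^p}+\|\partial^\gamma\partial_2f\|_{L^p}}{\gamma!}.
\]
With \eqref{shift}, this proves \eqref{comm-infty}. For the second estimate we use in addition
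\[
(1+|\beta+\gamma|)^2\le(1+|\beta|)^2(1+|\gamma|)^2\le4^{|\beta|}(1+|\gamma|)^2
\]
and $R(4s)\le4sQ(4s)$. The same inequality between the weights gives $\cN_s(gf)\le G_\infty[g](4s)\,\cN_s(f)$. Taking $g=\partial_iU$ and summing over $i$ yields the third estimate.
\end{proof}

\begin{lemma}\label{lem-B}
For $0<s\le\tau_0$ one has
\[
\cN_s(B(f,f))\le C_{\tau_0}s^{-4}\big(\cN_s(f)+\cN_s(\partial_zf)\big)\,\cN_s'(f).
\]
\end{lemma}

\begin{proof}
Let $\|g\|_X:=\|g\|+\sum_i\|\partial_ig\|+\sum_{i,j}\|\partial_i\partial_jg\|$, which is a norm on $L^2(0,1;H^2(\TT^2))$ equivalent to the usual one. Since $H^2(\TT^2)$ is an algebra and $H^1(0,1)\subset L^\infty(0,1)$, we have $\|gh\|_X\le C(\|g\|_X+\|\partial_zg\|_X)\|h\|_X$. By the Leibniz rule,
\[
G_X[gh]\preceq C\big(G_X[g]+G_X[\partial_zg]\big)G_X[h].
\]
Now $G_X=G_2+G_2'+G_2''$ by \eqref{shift}, while $\cN_s=G_2+3sG_2'+s^2G_2''$. Hence $\cN_s\le C_{\tau_0}G_X$ and $G_X\le C_{\tau_0}s^{-2}\cN_s$ for $0<s\le\tau_0$, and therefore
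\[
\cN_s(gh)\le C_{\tau_0}s^{-4}\big(\cN_s(g)+\cN_s(\partial_zg)\big)\cN_s(h).
\]
Apply this with $(g,h)=(f_i,\partial_if)$ and with $(g,h)=(w(f),\partial_zf)$. It remains to use \eqref{shift} and $\cN_s(w(f))\le\cN_s(\partial_zw(f))=\cN_s(\nabla\cdot f)\le\cN_s'(f)$.
\end{proof}

The last lemma is a form of the logarithmic inequality of \cite{BKM84}.

\begin{lemma}\label{lem-log}
There is an absolute constant $c_0$ such that, if $u$ is a smooth divergence-free field on $\TT^2$ with zero mean, $\omega=\nabla^\perp\cdot u$ and $0<\theta\le1$, then
\[
\sum_i\|\partial_iu\|_{L^\infty}\le c_0\Big(\log(e/\theta)\,\|\omega\|_{L^\infty}+\theta\sum_i\|\partial_i\omega\|_{L^\infty}\Big).
\]
\end{lemma}

\begin{proof}
We have $u=\mathcal K*\omega$, where the Biot--Savart kernel satisfies $|\mathcal K(x)|\le C|x|^{-1}$ and $|\nabla\mathcal K(x)|\le C|x|^{-2}$ on $[-\frac12,\frac12]^2$. Take a smooth cutoff $0\le\chi\le1$ which equals $1$ for $|x|\le\theta/8$ and $0$ for $|x|\ge\theta/4$, with $|\nabla\chi|\le C/\theta$. Then
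\[
\partial_iu=(\chi\mathcal K)*\partial_i\omega+\partial_i\big((1-\chi)\mathcal K\big)*\omega,
\]
and the $L^1$ norms of the two kernels are at most $C\theta$ and $C\log(e/\theta)$, respectively.
\end{proof}

\end{document}
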